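\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}

\title{Weighted $(k,k-1)$-Spanners from Shortest-Path Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tzalik's theorem [ESA '26] that weighted graphs have $(k,k-1)$-spanners of size $\tilde O(n^{1+1/k})$. We replace the greedy completion and its analysis by shortest-path trees in one auxiliary directed graph. The proof also gives size $O(n^{1+1/k})$, a deterministic algorithm, and an additive error that depends only on the heaviest edge of the path being approximated.
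\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph on $n$ vertices, with non-negative edge weights $w$. We write $\dist_X$ for distance in a graph $X$, $w(P)$ for the total weight of a path $P$, and $W_{\max}(X)$ for the largest edge weight in a graph or path $X$. Alth\"ofer et al.~\cite{ADDJS93} showed that $O(n^{1+1/k})$ edges of $G$ suffice to preserve all distances up to a factor of $2k-1$. The factor can be lowered if an additive error is tolerated.

\begin{definition}[$(\alpha,\beta)$-spanner]
We call $H\subseteq G$ an \emph{$(\alpha,\beta)$-spanner} if all $x,y\in V$ satisfy
\[
\dist_H(x,y)\le \alpha\cdot\dist_G(x,y)+\beta\cdot W_{\max}(G).
\]
\end{definition}

\paragraph*{From unweighted to weighted graphs.}
Baswana, Kavitha, Mehlhorn and Pettie~\cite{BKMP10} built $(k,k-1)$-spanners with $O(kn^{1+1/k})$ edges for unweighted graphs. In that setting it is enough to approximate paths of one and two edges. Popova and Tzalik~\cite{PT26} determined how well weighted two-edge paths can be approximated, and their lower bound shows that this reduction breaks down with weights. Tzalik~\cite{Tza26} then obtained weighted $(k,k-1)$-spanners of size $\tilde O(n^{1+1/k})$ in polynomial time, by generalizing Knudsen's additive completion~\cite{Knu14}. To our knowledge this is the only proof so far. That paper suggests that its method could reach $O(kn^{1+1/k})$ edges, and leaves $O(n^{1+1/k})$ open.

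We prove the theorem in the following stronger form.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$, a deterministic polynomial-time algorithm finds, in any weighted graph $G$, a $(k,k-1)$-spanner $H$ with $O(n^{1+1/k})$ edges. Moreover, every $x$--$y$ path $P$ in $G$ satisfies
\[
\dist_H(x,y)\le k\cdot w(P)+(k-1)\cdot W_{\max}(P).
\]
\end{theorem}

The constant in the size bound is absolute. Under Erd\H{o}s's girth conjecture the bound is optimal, since no edge can be dropped from an unweighted graph of girth greater than $2k$.

\paragraph*{Conceptual contribution.}
We allow a path to use an edge outside the current spanner only if it then continues straight to a cluster center, and we treat this whole move as one arc entering that center. A shortest-path tree enters each vertex at most once. Hence it needs at most one new edge per center, and this is the entire count of the edges added after clustering.

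\paragraph*{Comparison to~\cite{Tza26} and earlier work.}
As in~\cite{Tza26}, we start from a clustering with the guarantee of Baswana and Sen~\cite{BS07}, and we use the stretch allowed on an edge to pay for a round trip to a center. The rest of that proof is not needed: there are no segmentations, no tracking of center pairs over time, no count of distinct centers along a path, and no separate treatment of even $k$.

Several other ingredients are borrowed. Spending one edge per pair of clusters whose radii sum to $k-1$ comes from~\cite{BKMP10}. Routing through a nearby center and its shortest-path tree goes back to Aingworth et al.~\cite{ACIM99}, and Dor, Halperin and Zwick~\cite{DHZ00} grow such trees in auxiliary graphs. Our proof of the clustering guarantee is a variant of the greedy clustering of~\cite{PT26}. It combines the girth argument of~\cite{ADDJS93} with the sampled balls of Thorup and Zwick~\cite{TZ05}.

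\section{Technical Overview}

\subsection{The clustering and its guarantee}

For $S\subseteq V$ let $\dist_X(v,S)=\min_{s\in S}\dist_X(v,s)$, which is $\infty$ if $v$ cannot reach $S$. The following lemma says that every edge is either well approximated or close to a small set of \emph{centers}. We prove it from scratch in Section~\ref{sec:clustering}.

\begin{lemma}[Clustering]\label{lem:cluster}
Given integers $D\ge1$ and $i\ge0$, one can compute a set $S\subseteq V$ of at most $2n/D^i$ vertices and a subgraph $C\subseteq G$ with at most $4nD$ edges, such that every edge $e=\{u,v\}$ of $G$ satisfies at least one of:
\begin{enumerate}
\item $\dist_C(u,v)\le(2i-1)\,w(e)$;
\item $\dist_C(u,S)\le i\,w(e)$ and $\dist_C(v,S)\le i\,w(e)$.
\end{enumerate}
\end{lemma}

\begin{remark}
For $D\approx n^{1/k}$ and up to logarithmic factors in the sizes, this is the property of the Baswana--Sen algorithm that~\cite{Tza26} uses as a black box. A reader who grants that property needs only Sections~\ref{sec:algorithm} and~\ref{sec:main} to obtain the theorem of~\cite{Tza26}.
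\end{remark}

\subsection{Choosing the remaining edges}

Suppose that $k=2R+1$, and apply the lemma with $i=R$ and $D\approx n^{1/k}$. There are $O(n^{1+1/k})$ pairs of centers, so we can afford one more edge per pair. An edge $e$ whose stretch still exceeds $k$ has both ends within $R\,w(e)$ of a center.

\paragraph*{Attempt 1 (unsuccessful): trees in $G$.}
Add a shortest-path tree from each center. Any path can then be rerouted once through a center, at an extra cost of $2R\,w(e)=(k-1)w(e)$. The error is right, but each tree may contribute $n-1$ new edges.

\paragraph*{Attempt 2 (successful): trees that jump to centers.}
Require the trees to follow each new edge $e=\{u,v\}$ by a walk from $v$ to its center. Even if the path must then return to $v$, it has paid only $w(e)+2R\,w(e)=k\,w(e)$. So the requirement costs a factor of $k$ in distance, which we are allowed. In exchange, each tree contributes only one new edge per center.

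\section{The Algorithm}\label{sec:algorithm}

Set\footnote{We may assume $k\le n$. Otherwise a minimum spanning forest, which has stretch at most $n-1$, proves Theorem~\ref{thm:main}.}
\[
D=\lceil n^{1/k}\rceil,\qquad a=\lfloor k/2\rfloor,\qquad b=k-1-a,\qquad \alpha=2b+1 .
\]
Thus $\alpha=k$ for odd $k$ and $\alpha=k-1$ for even $k$. In both cases $\alpha\ge 2a-1$.

\subsection{The jump graph}

Apply Lemma~\ref{lem:cluster} with $i=a$ and with $i=b$. Call the two sets of centers $A$ and $B$, respectively, and let $H_0$ be the union of the two subgraphs. For each vertex $v$ that can reach $B$ in $H_0$, fix a vertex $c(v)\in B$ closest to $v$ in $H_0$.

\begin{definition}[Jump graph]
The directed multigraph $\Gamma$ has vertex set $V$ and two kinds of arcs.
\begin{itemize}
\item Each edge of $H_0$ gives an arc in each direction, whose length is the weight of the edge.
\item Each ordered pair $(u,v)$ with $\{u,v\}\in E$ and $c(v)$ defined gives a \emph{jump} $u\to c(v)$, of length $w(\{u,v\})+\dist_{H_0}(v,c(v))$. The \emph{label} of this jump is the edge $\{u,v\}$.
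\end{itemize}
\end{definition}

\subsection{The $(k,k-1)$-spanner}

\begin{enumerate}
\item Compute $A$, $B$, $H_0$ and $\Gamma$.
\item For each $s\in A$, compute a shortest-path tree $T_s$ in $\Gamma$, directed away from $s$ and spanning the vertices reachable from $s$.
\item Return the graph $H$ formed by $H_0$ and the labels of all jumps in these trees.
\end{enumerate}

The procedure of Lemma~\ref{lem:cluster} is deterministic and takes time polynomial in $i$ and the input size. Everything else is a shortest-path computation.

\section{The Analysis}

\subsection{Size and stretch}\label{sec:main}

\begin{claim}[Size]\label{clm:size}
$H$ has at most $12nD=O(n^{1+1/k})$ edges.
\end{claim}

\begin{proof}
Every jump ends in $B$, and at most one arc of $T_s$ enters any vertex. So $T_s$ contains at most $|B|$ jumps. Using $a+b=k-1$ and $n\le D^k$,
\[
|E(H)|\le |E(H_0)|+|A|\,|B|\le 8nD+\frac{4n^2}{D^{k-1}}\le 12nD. \qedhere
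\]
\end{proof}

Following~\cite{Tza26}, call an edge $e=\{u,v\}$ of $G$ \emph{distant} if $\dist_{H_0}(u,v)>\alpha\,w(e)$. Since $\alpha\ge2a-1$ and $\alpha\ge 2b-1$, a distant edge satisfies the second alternative of Lemma~\ref{lem:cluster} for both $i=a$ and $i=b$. In particular,
\begin{equation}\label{eq:near}
\dist_{H_0}(u,A)\le a\,w(e)\qquad\text{and}\qquad \dist_{H_0}(v,B)\le b\,w(e).
\end{equation}

\begin{claim}[Distances in $\Gamma$]\label{clm:gamma}
For all $s\in A$ and $u,y\in V$,
\[
\dist_H(s,y)\le\dist_\Gamma(s,y)\qquad\text{and}\qquad\dist_\Gamma(u,y)\le\alpha\cdot\dist_G(u,y).
\]
\end{claim}

\begin{proof}
Every arc of $T_s$ corresponds to a walk in $H$ of the same length: either an edge of $H_0$, or a label followed by a path in $H_0$. This gives the first inequality.

It suffices to prove the second edge by edge, that is, to show $\dist_\Gamma(u,v)\le\alpha\,w(e)$ for each edge $e=\{u,v\}$, in either orientation. If $e$ is not distant, use the arcs of $H_0$. If $e$ is distant, take the jump $u\to c(v)$ labeled $e$, and then walk from $c(v)$ to $v$ in $H_0$. By~\eqref{eq:near} this costs at most $w(e)+2b\,w(e)=\alpha\,w(e)$.
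\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the stretch remains. Let $P$ be an $x$--$y$ path in $G$. We show that
\begin{equation}\label{eq:stretch}
\dist_H(x,y)\le\alpha\,w(P)+2a\,W_{\max}(P).
\end{equation}
This is immediate if $P$ has no distant edge. Otherwise let $e=\{u,v\}$ be the first distant edge of $P$, traversed from $u$ to $v$. By~\eqref{eq:near}, some $s\in A$ has $\dist_{H_0}(u,s)\le a\,w(e)$. Claim~\ref{clm:gamma} gives
\[
\dist_H(s,y)\le\dist_\Gamma(s,u)+\dist_\Gamma(u,y)\le a\,w(e)+\alpha\,w(P[u,y]).
\]
No edge of $P[x,u]$ is distant, so
\[
\dist_H(x,s)\le\dist_{H_0}(x,u)+\dist_{H_0}(u,s)\le\alpha\,w(P[x,u])+a\,w(e).
\]
Adding the two bounds proves~\eqref{eq:stretch}.

For odd $k$, the right side of~\eqref{eq:stretch} equals $k\,w(P)+(k-1)W_{\max}(P)$. For even $k$ it equals $(k-1)w(P)+k\,W_{\max}(P)$, which is no larger because $W_{\max}(P)\le w(P)$. Taking $P$ to be a shortest path shows that $H$ is a $(k,k-1)$-spanner.
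\end{proof}

\subsection{Proof of the clustering lemma}\label{sec:clustering}

For $S\subseteq V$ let $\Ball_S(v)=\{z\in V:\dist_G(v,z)<\dist_G(v,S)\}$. We first choose centers whose balls are small on average.

\begin{observation}\label{obs:centers}
For $0<p\le1$ one can compute a set $S$ with $|S|\le2pn$ and $\sum_v|\Ball_S(v)|\le 2n/p$.
\end{observation}

\begin{proof}
Put each vertex in $S$ independently with probability $p$. List the vertices by distance from $v$. The $j$th vertex lies in $\Ball_S(v)$ only if none of the first $j$ is in $S$, so $\mathbb E|\Ball_S(v)|\le\sum_{j\ge1}(1-p)^j\le1/p$. Hence
\[
\Phi(S)=|S|/p+p\sum_v|\Ball_S(v)|
\]
has expectation at most $2n$, and any $S$ with $\Phi(S)\le 2n$ is as required.

To find one deterministically, decide the vertices one at a time without increasing the conditional expectation of $\Phi$. This expectation is computable by linearity: for $z$ in the component of $v$, the event $z\in\Ball_S(v)$ says exactly that $S$ misses the fixed set $\{z':\dist_G(v,z')\le\dist_G(v,z)\}$.
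\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
For $i=0$ take $S=V$ and no edges. For $i\ge1$ take $S$ from Observation~\ref{obs:centers} with $p=D^{-i}$. Call an edge $e$ \emph{far} if it has an endpoint $u$ with $\dist_G(u,S)>i\,w(e)$. Starting from $F=(V,\emptyset)$, scan the far edges in non-decreasing order of weight, and add each to $F$ unless its ends are already joined in $F$ by a path of at most $2i-1$ edges. Let $C$ be the union of $F$ and a shortest-path forest of $G$ rooted at $S$.

Far edges satisfy the first alternative because of $F$, and all other edges satisfy the second because of the forest. The forest has at most $n$ edges, so it remains to show that $|E(F)|\le3nD$. Note that $F$ has no cycle with at most $2i$ edges, as the last edge of such a cycle would have been rejected.

Repeatedly delete from $F$ any vertex $v$ whose current degree is at most $D+|\Ball_S(v)|/D^{i-1}$. If this deletes every vertex, then, as desired,
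\[
|E(F)|\le nD+\frac{1}{D^{i-1}}\sum_v|\Ball_S(v)|\le 3nD.
\]
Suppose instead that a nonempty subgraph $F'$ survives. All its degrees are at least $D+1$. Let $e$ be its heaviest edge, and let $u$ be an endpoint of $e$ with $\dist_G(u,S)>i\,w(e)$. The number of non-backtracking walks of $i$ edges from $u$ in $F'$ is at least
\[
\deg_{F'}(u)\cdot D^{i-1}>|\Ball_S(u)|.
\]
These walks end at distinct vertices, since two with a common end would contain a cycle with at most $2i$ edges. But each walk has weight at most $i\,w(e)<\dist_G(u,S)$, so all of them end in $\Ball_S(u)$. This is a contradiction.
\end{proof}

\section{Final Remarks and Open Problems}

The last section of~\cite{Tza26} constructs a spanner in which each pair has either the local error $(k-1)W_{\max}(P)$ or the global error $\varepsilon W_{\max}(G)$, on top of stretch $k$. Theorem~\ref{thm:main} gives the local guarantee for all pairs. Our algorithm is not a greedy completion, however, and we prove nothing about the behavior of that procedure.

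For even $k$, inequality~\eqref{eq:stretch} says more than the theorem: $H$ is a $(k-1,k)$-spanner. For odd $k$ our argument does not give this, because a jump and the walk back may cost the full $k\,w(e)$.

\begin{question}
For odd $k\ge3$, does every weighted graph have a $(k-1,k)$-spanner with $O(n^{1+1/k})$ edges?
\end{question}

Tzalik~\cite{Tza26} also asks for weighted versions of the unweighted spanners with multiplicative stretch $o(k)$. A jump in our construction crosses just one new edge, which suggests the following direction.

\begin{question}
Can jumps that cross several new edges before reaching a center give such spanners?
\end{question}

\end{document}
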